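\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\V}{{\mathsf V}}
\newcommand{\W}{{\mathsf W}}
\newcommand{\boA}{{\mathbb A}}
\newcommand{\boT}{{\mathbb T}}
\newcommand{\cont}{2^{\aleph_0}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Residually small varieties without compact algebras]
{Failure of topological compactness for residually small varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nontrivial residually small variety in which no algebra with more than one element embeds into a compact Hausdorff topological algebra. This answers a question of Taylor in the negative. The variety is arithmetical and has an injective cogenerator. We also obtain a counterexample to Taylor's question with one binary and three unary operations. The main step is a recursive construction of limit terms, in the sense of Positselski and \v S\v tov\'\i\v cek, on algebras which carry no compact topology.
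\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Every module can be embedded into a compact one. To see this, take the group of all characters $M\to\mathbb R/\mathbb Z$ of a module $M$ and give it the discrete topology. Its Pontryagin dual is a compact group on which the ring acts by continuous maps, and evaluation identifies $M$ with a submodule of it. Similar embeddings exist in many other varieties of algebras. For instance, if all subdirectly irreducible members of a variety are finite, then Birkhoff's theorem embeds every member into a product of finite algebras.

Taylor discovered that such embeddings exist only in rather special varieties. In a compact algebra, a system of equations has a solution as soon as all its finite subsystems do. Following Mycielski~\cite{Myc}, algebras with this property are called \emph{equationally compact}. By Taylor's theorem~\cite{Tay72}, all members of a variety embed into equationally compact algebras if and only if the variety is \emph{residually small}, which means that the cardinalities of its subdirectly irreducible members are bounded.

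Two questions arise. The first goes back to Taylor~\cite{Tay72}: does every algebra in a residually small variety embed into a compact Hausdorff topological algebra? The second is whether this holds at least for varieties which resemble module categories, in that they have an injective cogenerator and permuting congruences.

Besides the cases above, the answer is positive for a residually small congruence modular variety generated by a finite algebra, since its subdirectly irreducible members are finite by the theorem of Freese and McKenzie~\cite{FM}. In the other direction, Taylor~\cite{Tay69} found an equationally compact algebra which is not a retract of a compact one. An individual algebra of this kind does not settle the first question, because residual smallness restricts all the homomorphic images of all the subalgebras of its powers. We know of no earlier answer to either question.

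We show that both answers are negative, and that a residually small variety need not contain any nontrivial compact algebra at all. Namely, \emph{there is a nontrivial residually small variety $\V$ of countable signature, which is arithmetical and has an injective cogenerator, such that no member of $\V$ with more than one element embeds into a compact Hausdorff topological algebra} (Theorem~\ref{thm:main}). Infinitely many operations are not needed for the first question: \emph{there is a residually small variety with one binary and three unary operations, containing a countable algebra which embeds into no compact Hausdorff topological algebra} (Theorem~\ref{thm:finite}). Neither variety is locally finite, and we do not address the locally finite case.

We express equational compactness using a notion from the work of Positselski and \v S\v tov\'\i\v cek~\cite{PS}. They showed that exactness of direct limits in an abelian category with products and an injective cogenerator $J$ is equivalent to the existence of \emph{limit terms} in the monad $X\mapsto\Hom(J^X,J)$. These are morphisms $J^\alpha\to J$, one for each ordinal $\alpha$, which ignore initial segments and send a constant sequence to its value. A compact topology provides limit terms. However, the definition requires no compatibility between different limit terms, so they can also be built one at a time without any topology.

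We start with a graph of infinite chromatic number, which rules out compactness. We then adjoin an operation extending each positively definable partial function, and let it take fresh values outside the domain of that function. The prescribed values of the operations give control over all homomorphic images. The fresh values allow us to define limit terms by recursion on saturated models. These limit terms yield both residual smallness and injectivity.

Several ingredients are due to others. The use of graphs of large girth and chromatic number to separate equational from topological compactness is the idea of~\cite{Tay69}. Lemma~\ref{lem:eqcomp} is a variant of W\k{e}glorz's description of equational compactness by retractions~\cite{Weg}, and Proposition~\ref{prop:taylor} is Taylor's argument from~\cite{Tay72}, rewritten with limit terms. Enforcing a quasi-identity by a new operation, naming positively definable sets, and coding a sequence of unary operations by the words $vu^n$ are familiar devices. What is new is that these operations can be adjoined indefinitely without losing the limit terms.

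\section{Preliminaries}\label{sec:prelim}

All algebras are nonempty and have countably many finitary operations. We refer to~\cite{BS} for universal algebra and to~\cite{Hod} for model theory. A \emph{compact algebra} is an algebra with a compact Hausdorff topology in which all operations are jointly continuous. The closure of a subalgebra $D$ of a compact algebra is a compact algebra satisfying the same identities as~$D$.

An algebra is \emph{subdirectly irreducible} if it has a \emph{critical pair}, that is, two distinct elements which are identified by every congruence other than equality. By Zorn's lemma, any two distinct elements of an algebra become a critical pair in some quotient. A member $J$ of a variety is \emph{injective} if every homomorphism to $J$ from a subalgebra of a member $D$ extends to~$D$. It is a \emph{cogenerator} if, for every member $D$, the homomorphisms $D\to J$ separate points. A variety is \emph{arithmetical} if its congruences permute and its congruence lattices are distributive. By Pixley's theorem~\cite[\S II.12]{BS}, this holds if and only if some ternary term $p$ satisfies
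\begin{equation}\label{eq:pixley}
p(x,x,y)=p(y,x,y)=p(y,x,x)=y.
\end{equation}

A \emph{quasi-identity} is a universally quantified implication from finitely many equations to one equation. A formula is \emph{existential positive} if it is built from atomic formulas using $\wedge$, $\vee$ and~$\exists$. Homomorphisms preserve such formulas. For every uncountable cardinal~$\kappa$, every structure has a $\kappa$-saturated elementary extension. In a $\kappa$-saturated structure, any set of fewer than $\kappa$ formulas with parameters, in any number of variables, is satisfiable provided that its finite subsets are.

\smallskip

Let $B$ be an algebra and $\alpha$ a nonzero ordinal. A \emph{limit term} for $B$ and $\alpha$ is a homomorphism $\lim_{\beta<\alpha}\colon B^\alpha\to B$ with the following properties:
\begin{enumerate}
\item[(L1)] if, for some $\gamma<\alpha$, we have $x_\beta=y_\beta$ whenever $\gamma\le\beta<\alpha$, then $\lim_{\beta<\alpha}x_\beta=\lim_{\beta<\alpha}y_\beta$;
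\item[(L2)] the constant sequence with value $b$ has limit~$b$.
\end{enumerate}
This is the notion of~\cite[\S2]{PS}, applied to the monad $X\mapsto\Hom(B^X,B)$. We say that $B$ \emph{has limit terms} if one exists for every nonzero ordinal.

\begin{ex}
A compact algebra has limit terms. Choose an ultrafilter on $\alpha$ containing all the tails $\alpha\setminus\gamma$ with $\gamma<\alpha$, and take topological limits along it. The resulting map is a homomorphism because the operations are continuous.
\end{ex}

By a \emph{system} over $B$ we mean a set of equations with parameters from $B$, in an arbitrary set of unknowns. Limit terms allow us to pass to the limit in a system.

\begin{lem}\label{lem:pass}
Let $\Sigma$ be a system over $B$, and fix a limit term for $B$ and~$\alpha$. Let $\bar x_\beta$, $\beta<\alpha$, be assignments of values to the unknowns. Suppose that each equation of $\Sigma$ is satisfied by $\bar x_\beta$ for all $\beta$ in some tail of~$\alpha$. Then the componentwise limit $\bar x=\lim_{\beta<\alpha}\bar x_\beta$ solves~$\Sigma$.
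\end{lem}

\begin{proof}
For a term $t$ with parameters we have $t(\bar x)=\lim_{\beta<\alpha}t(\bar x_\beta)$, since the limit term is a homomorphism satisfying~(L2). Now apply (L1) to the two sides of each equation.
\end{proof}

\begin{lem}\label{lem:eqcomp}
An algebra $B$ has limit terms if and only if it is equationally compact.
\end{lem}

\begin{proof}
Suppose that $B$ has limit terms, and let $\Sigma$ be a system whose finite subsystems are solvable. We use induction on $\kappa=|\Sigma|$, which we may assume to be infinite. Enumerate the equations by~$\kappa$. For each $\beta<\kappa$, the inductive hypothesis gives an assignment $\bar x_\beta$ solving the equations with indices below~$\beta$. By Lemma~\ref{lem:pass}, the limit of these assignments solves~$\Sigma$.

Conversely, the conditions defining a limit term form a system over $B$ with unknowns indexed by~$B^\alpha$. Any finite part of it is solved by the projection $B^\alpha\to B$ to a sufficiently large coordinate.
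\end{proof}

Applying a limit term twice gives the link with residual smallness.

\begin{prop}[Taylor]\label{prop:taylor}
Let $S$ be a subdirectly irreducible subalgebra of an algebra $B$ with limit terms. Then $|S|\le\cont$.
\end{prop}

\begin{proof}
Let $(c,d)$ be a critical pair of $S$, and let $x\ne y$ in~$S$. By Mal'cev's description of principal congruences, there are unary polynomials $p_1,\dots,p_r$ of $S$ and elements $x'_j,x''_j\in\{x,y\}$ such that
\[
c=p_1(x'_1),\qquad p_j(x''_j)=p_{j+1}(x'_{j+1})\quad(1\le j<r),\qquad p_r(x''_r)=d.
\]
Replace $x$, $y$ and the coefficients of the polynomials by unknowns $\xi$, $\eta$ and~$\bar\zeta$. We get a finite system $\Phi(\xi,\eta,\bar\zeta)$ whose only parameters are $c$ and~$d$. The system $\Phi(x,y,\bar\zeta)$ is solvable in $S$, while $\Phi(\xi,\xi,\bar\zeta)$ implies $c=d$.

Well-order $S$ and colour each pair $x<y$ by such a system~$\Phi$. There are countably many colours. Suppose that $|S|>\cont$. The Erd\H os--Rado theorem $(\cont)^+\to(\aleph_1)^2_{\aleph_0}$ (see~\cite[Chapter~9]{Jech}) gives elements $x_i$, $i<\omega$, one system $\Phi$, and tuples $\bar z_{ij}$ such that $\Phi(x_i,x_j,\bar z_{ij})$ holds for all $i<j$. Choose $\bar z_{ij}$ arbitrarily for $j\le i$, and put
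\[
x=\lim_{j<\omega}x_j,\qquad \bar z_i=\lim_{j<\omega}\bar z_{ij},\qquad \bar z=\lim_{i<\omega}\bar z_i
\]
in~$B$. Lemma~\ref{lem:pass} gives $\Phi(x_i,x,\bar z_i)$ for every $i$, and a second application gives $\Phi(x,x,\bar z)$. Hence $c=d$, a contradiction.
\end{proof}

\section{Free operations and limit terms}\label{sec:free}

In this section we construct a countable algebra and show that its saturated elementary extensions have limit terms.

By a theorem of Erd\H os~\cite{Erd}, for every $n\ge1$ there is a finite connected graph $G_n$ which has chromatic number greater than $n$ and no cycles of length at most~$n$. Let $G$ be the disjoint union of these graphs. It has no isolated vertices and no proper colouring by finitely many colours.

Let $A$ be the set of natural numbers. Split $A\setminus\{0,1\}$ into infinite sets $P_0,P_1,P_2,\dots$, and identify $P_0$ with the set of vertices of~$G$. Let $E\subset A^2$ be the symmetric edge relation of~$G$. We define countable languages $L_0\subset L_1\subset\cdots$, all interpreted on the same set~$A$. The language $L_0$ consists of $E$ and a constant for each element of~$A$.

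Suppose that $L_n$ has been defined and interpreted. Call an existential positive $L_n$-formula $\varphi(\bar x;w)$, where $\bar x=(x_1,\dots,x_k)$ and $k\ge1$, \emph{functional} if for every $\bar x\in A^k$ it is satisfied by at most one $w\in A$. For each functional formula $\varphi$ not treated at an earlier stage, choose an infinite subset $P_\varphi\subset P_{n+1}$, so that these subsets are pairwise disjoint. Choose also an injective map $c_\varphi\colon A^k\to P_\varphi$ with $c_\varphi(\bar x)>\max_i x_i$ for all~$\bar x$. This is possible because $A^k$ is countable and $P_\varphi$ is unbounded. Put
\[
f_\varphi(\bar x)=
\begin{cases}
w & \text{if $\varphi(\bar x;w)$ holds,}\\
c_\varphi(\bar x) & \text{if there is no such $w$.}
\end{cases}
\]
The language $L_{n+1}$ is obtained by adding all these operations $f_\varphi$ to~$L_n$.

Let $L=\bigcup_nL_n$. Interpretations never change in the course of the construction, so $f_\varphi$ is defined for every functional existential positive $L$-formula~$\varphi$. We denote by $\boA$ the resulting $L$-structure, expanded by the usual order~$<$. The order is auxiliary and does not occur in the formulas~$\varphi$. A \emph{model} will mean an elementary extension of~$\boA$. We view each model as an algebra, with the constants and the operations $f_\varphi$, by forgetting $E$ and~$<$. The algebra obtained from $\boA$ itself is denoted by~$A$.

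In any model, call an element a \emph{vertex} if it is $E$-related to some element, and call a tuple $\bar x$ \emph{$\varphi$-free} if no $w$ satisfies $\varphi(\bar x;w)$. The following statements hold in~$\boA$. They are expressed by sets of first-order sentences, so they hold in all models.
\begin{enumerate}
\item[(F1)] If $\varphi(\bar x;w)$ holds, then $f_\varphi(\bar x)=w$.
\item[(F2)] If $\bar x$ is $\varphi$-free, $\bar y$ is $\psi$-free and $f_\varphi(\bar x)=f_\psi(\bar y)$, then $\varphi=\psi$ and $\bar x=\bar y$.
\item[(F3)] If $\bar x$ is $\varphi$-free, then $f_\varphi(\bar x)$ is greater than each $x_i$, is not a vertex, and is different from~$0$.
\end{enumerate}

Limit terms will be defined first on vertices and then on the values of free tuples. The next two lemmas correspond to these two steps.

\begin{lem}\label{lem:graph}
Let $B$ be a model and $C$ an elementary extension of~$B$. There is a map $\rho_0$ from the vertices of $C$ to the vertices of $B$ which preserves $E$ and fixes the vertices of~$B$.
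\end{lem}

\begin{proof}
Each $G_n$ is finite and its vertices are named by constants, so it is a connected component of the graph of~$C$. The statement that every cycle of length $\ell$ lies in $G_1\cup\dots\cup G_{\ell-1}$ is first-order and true in~$\boA$. Hence all the other components are trees with at least one edge. We let $\rho_0$ be the identity on $G$, and define it separately on each of the other components~$T$.

If $T\cap B=\varnothing$, we use a $2$-colouring to map $T$ onto an edge of~$G$. Suppose that $T\cap B\ne\varnothing$. By elementarity, each element of $T\cap B$ has a neighbour in $B$, and any two elements of $T\cap B$ are joined by a path in~$B$. So $T\cap B$ is a subtree of $T$, and we can choose a neighbour $b'\in T\cap B$ for every $b\in T\cap B$. Given $x\in T$, let $b$ be the nearest point of $T\cap B$. Put $\rho_0(x)=b$ if the distance from $x$ to $b$ is even, and $\rho_0(x)=b'$ if it is odd. The ends of an edge not contained in $B$ have the same nearest point, and their distances from it differ by one. Thus $\rho_0$ preserves edges.
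\end{proof}

\begin{lem}\label{lem:triangular}
Let $B$ be an $\aleph_1$-saturated model and $Z$ a linearly ordered set. For each $z\in Z$, let $t_z$ be a term with parameters from $B$ in unknowns $\xi_y$ with $y<z$. Then the system $\{\xi_z=t_z\mid z\in Z\}$ is solvable in~$B$.
\end{lem}

\begin{proof}
Call $Y\subset Z$ \emph{closed} if, for each $z\in Y$, all unknowns of $t_z$ are indexed by elements of~$Y$. By Zorn's lemma, there is a maximal pair consisting of a closed set $Y$ and a solution of the equations indexed by~$Y$.

Suppose that $z\in Z\setminus Y$. Terms are finite, so the smallest closed set $Y'$ containing $z$ is countable. Consider the equations indexed by $Y'\setminus Y$, and substitute in them the values already chosen for the unknowns indexed by~$Y$. Every finite part of this countable system is solvable: give arbitrary values to the unknowns which are not left-hand sides in that part, and compute the remaining ones in increasing order of their indices. By saturation, the whole countable system is solvable. This extends our solution to the closed set $Y\cup Y'$, contrary to maximality. Hence $Y=Z$.
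\end{proof}

Note that $Z$ may be arbitrarily large and need not be well-ordered. We can now prove the result on which the rest of the paper depends.

\begin{thm}\label{thm:limits}
Every $\aleph_1$-saturated model $B$ has limit terms.
\end{thm}

\begin{proof}
Let $\alpha$ be a nonzero ordinal and $U$ an ultrafilter on $\alpha$ containing all the tails. By \L o\'s's theorem, $C=B^\alpha/U$ is an elementary extension of $B$, embedded diagonally. It suffices to find a homomorphism of algebras $\rho\colon C\to B$ which is the identity on~$B$. Its composition with the projection $B^\alpha\to C$ will satisfy (L1) and~(L2).

Let $Z$ be the set of those elements of $C\setminus B$ which can be written as $f_\varphi(\bar x)$ with $\bar x$ a $\varphi$-free tuple. By~(F3), it contains no vertices. For $x\in C\setminus Z$ we put
\[
\rho(x)=
\begin{cases}
x & \text{if $x\in B$,}\\
\rho_0(x) & \text{if $x$ is a vertex,}\\
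0 & \text{otherwise,}
\end{cases}
\]
where $\rho_0$ is given by Lemma~\ref{lem:graph}. The first two cases agree where they overlap.

By~(F2), each $z\in Z$ has a unique expression $z=f_\varphi(x_1,\dots,x_k)$ with a $\varphi$-free tuple. We associate with $z$ the equation
\[
\xi_z=f_\varphi(\eta_1,\dots,\eta_k),
\]
where $\eta_i$ is the unknown $\xi_{x_i}$ if $x_i\in Z$, and the parameter $\rho(x_i)$ otherwise. We have $x_i<z$ by~(F3). So Lemma~\ref{lem:triangular} applies to $Z$ with the order induced from~$C$. We use a solution of this system to define $\rho$ on~$Z$.

We show by induction on $n$ that $\rho$ is a homomorphism of $L_n$-structures. It fixes the constants and preserves $E$, which settles the case $n=0$. Assume the claim for~$n$. Let $f_\varphi\in L_{n+1}\setminus L_n$, let $\bar x$ be a tuple in $C$, and put $z=f_\varphi(\bar x)$. There are three cases.

If $\bar x$ is not $\varphi$-free, then $\varphi(\bar x;z)$ holds in $C$ by~(F1). Since $\varphi$ is an existential positive $L_n$-formula, $\varphi(\rho(\bar x);\rho(z))$ holds in~$B$. Hence $f_\varphi(\rho(\bar x))=\rho(z)$, again by~(F1).

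If $\bar x$ is $\varphi$-free and $z\notin B$, then $z\in Z$, and $f_\varphi(\rho(\bar x))=\rho(z)$ is one of the equations that we have solved.

Finally, let $\bar x$ be $\varphi$-free and $z\in B$. By elementarity, $z=f_\varphi(\bar y)$ for some $\varphi$-free tuple $\bar y$ in~$B$. Then $\bar x=\bar y$ by~(F2). So $\rho$ fixes both $\bar x$ and $z$, and the required equality holds.
\end{proof}

\begin{rem}
The map $\rho$ may send a $\varphi$-free tuple to a tuple which is not $\varphi$-free. This causes no difficulty, because Lemma~\ref{lem:triangular} allows arbitrary terms. Freeness is needed only in $C$, where it ensures that the recursion imposes just one condition on each value of~$\rho$.
\end{rem}

\section{Residual smallness versus compactness}\label{sec:main}

Let $\V$ be the variety generated by the algebra~$A$. It contains all models. So far we have used the free values of the operations. We now use the prescribed values to compare arbitrary members of $\V$ with models.

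\begin{lem}\label{lem:quasi}
Every quasi-identity which holds in $A$ holds in all members of~$\V$.
\end{lem}

\begin{proof}
Write the quasi-identity as $\bar p(\bar z)=\bar q(\bar z)\Rightarrow s(\bar z)=t(\bar z)$, where $\bar p$ and $\bar q$ are nonempty tuples of terms of the same length. Let $\varphi(\bar z,\bar y;w)$ be the formula
\[
\bigl(\bar y=\bar p(\bar z)\wedge w=s(\bar z)\bigr)\ \vee\ \bigl(\bar y=\bar q(\bar z)\wedge w=t(\bar z)\bigr).
\]
It is functional because the quasi-identity holds in~$A$. By~(F1), the identities
\[
f_\varphi(\bar z,\bar p(\bar z))=s(\bar z),\qquad f_\varphi(\bar z,\bar q(\bar z))=t(\bar z)
\]
hold in $A$, and hence in~$\V$. They imply the quasi-identity.
\end{proof}

For example, $A$ satisfies $0=1\Rightarrow x=y$. Therefore $0\ne1$ in every member of $\V$ with more than one element.

\begin{lem}\label{lem:separate}
Let $c\ne d$ be elements of $D\in\V$, and let $B$ be a $\kappa$-saturated model, where $\kappa>|D|+\aleph_0$. Then some homomorphism $D\to B$ separates $c$ from~$d$.
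\end{lem}

\begin{proof}
Take unknowns $\xi_x$ for $x\in D$. Consider the inequality $\xi_c\ne\xi_d$ together with the equations
\begin{equation}\label{eq:diagram}
\xi_{f(x_1,\dots,x_k)}=f(\xi_{x_1},\dots,\xi_{x_k})
\end{equation}
for all basic operations $f$, including the constants, and all $x_i\in D$. If a finite part of this set were not satisfiable in $A$, then $A$ would satisfy a quasi-identity which fails in $D$, contrary to Lemma~\ref{lem:quasi}. So the set is finitely satisfiable in $B$, and it is satisfiable by saturation.
\end{proof}

\begin{prop}\label{prop:injective}
Every $\aleph_1$-saturated model $B$ is injective in~$\V$.
\end{prop}

\begin{proof}
Let $D'$ be a subalgebra of $D\in\V$ and $h\colon D'\to B$ a homomorphism. An extension of $h$ to $D$ is a solution of the system obtained from~\eqref{eq:diagram} by replacing $\xi_x$ with $h(x)$ for all $x\in D'$. By Theorem~\ref{thm:limits} and Lemma~\ref{lem:eqcomp}, it is enough to solve each finite subsystem.

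Such a subsystem has the form $\Sigma(h(\bar a),\bar y)$. Here $\Sigma(\bar x,\bar y)$ is a finite conjunction of equations without parameters, $\bar a$ is a tuple in $D'$ which we may take to be nonempty, and $\Sigma(\bar a,\bar y)$ is solvable in~$D$. The formula
\[
\varphi(\bar x;w)\ =\ \bigl(\exists\bar y\ \Sigma(\bar x,\bar y)\bigr)\wedge w=0
\]
is functional. By (F1) and~(F3), every model satisfies
\begin{equation}\label{eq:name}
f_\varphi(\bar x)=0\iff\exists\bar y\ \Sigma(\bar x,\bar y).
\end{equation}
The implication from right to left is a quasi-identity, so it holds in $D$ by Lemma~\ref{lem:quasi}. Thus $f_\varphi(\bar a)=0$ in $D'$, and $f_\varphi(h(\bar a))=0$ in~$B$. Now~\eqref{eq:name} shows that $\Sigma(h(\bar a),\bar y)$ is solvable in~$B$.
\end{proof}

We arrive at the first of the two results stated in the introduction.

\begin{thm}\label{thm:main}
The variety $\V$ is nontrivial, has a countable signature, and has the following properties.
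\begin{enumerate}
\item[(i)] Every subdirectly irreducible member of $\V$ has cardinality at most $\cont$.
\item[(ii)] $\V$ has an injective cogenerator.
\item[(iii)] $\V$ is arithmetical.
\item[(iv)] No member of $\V$ with more than one element embeds into a compact algebra.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $S\in\V$ be subdirectly irreducible. Lemma~\ref{lem:separate} gives a homomorphism from $S$ to an $\aleph_1$-saturated model $B$ which separates a critical pair. Such a homomorphism is an embedding. By Theorem~\ref{thm:limits} and Proposition~\ref{prop:taylor}, we have $|S|\le\cont$.

(ii) Let $J$ be a $(\cont)^+$-saturated model. It is injective by Proposition~\ref{prop:injective}. Any two distinct elements of a member of $\V$ remain distinct in a subdirectly irreducible quotient. By (i) and Lemma~\ref{lem:separate}, they are separated by a homomorphism from this quotient to~$J$.

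(iii) Let $\varphi(x,y,z;w)$ be the formula
\[
(x=y\wedge w=z)\vee(x=z\wedge w=x)\vee(y=z\wedge w=x).
\]
If two of the disjuncts apply to a triple $(x,y,z)$, then $x=y=z$. So $\varphi$ is functional, and $p=f_\varphi$ satisfies~\eqref{eq:pixley}.

(iv) Suppose that such an embedding exists. Passing to the closure of its image, we get a compact algebra $K\in\V$ in which $0\ne1$. The formula
\[
\varphi(x,y;w)\ =\ (E(x,y)\wedge w=1)\vee(x=y\wedge w=0)
\]
is functional, since $G$ has no loops. Put $g=f_\varphi$. Then $A$ satisfies the identity $g(x,x)=0$, and also the identity $g(a,b)=1$ for every edge $(a,b)$ of $G$, where $a$ and $b$ are read as constants. These identities hold in~$K$.

The set $N=\{(x,y)\in K^2\mid g(x,y)\ne1\}$ is therefore an open neighbourhood of the diagonal. By compactness, $K$ is covered by finitely many open sets $O_1,\dots,O_r$ with $O_i\times O_i\subset N$. Colour each vertex of $G$ by the least $i$ such that $O_i$ contains the value of the corresponding constant. Adjacent vertices receive different colours. This is impossible, because $G$ has infinite chromatic number.
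\end{proof}

\begin{rem}
Let $J$ be the cogenerator from the proof of~(ii), and consider the monad $\boT(X)=\Hom_\V(J^X,J)$. It has limit terms by Theorem~\ref{thm:limits}. So inverse limits of regular epimorphisms of $\boT$-modules are regular epimorphisms, by~\cite[Theorem~2.3]{PS}. The ultrafilter monad has the same property~\cite[Examples~2.5(5)]{PS}. However, it admits no morphism of monads to $\boT$, since such a morphism would make $J$ a compact algebra.
\end{rem}

\section{Reduction to finitely many operations}\label{sec:finite}

It remains to encode $\V$ in a finite signature while keeping residual smallness. We do this by gathering all the operations except one into a unary part of the algebra.

First we note that $A$ has a pairing operation with projections. The formula $0=1$, regarded as a formula $\varphi(x_1,x_2;w)$, is functional, and every pair is $\varphi$-free. So the operation $\langle x_1,x_2\rangle=f_\varphi(x_1,x_2)$ is injective on~$A$. It follows that the formulas
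\[
\exists y\ \ z=\langle w,y\rangle \qquad\text{and}\qquad \exists y\ \ z=\langle y,w\rangle
\]
in the variables $(z;w)$ are functional. They give unary operations $\pi_1,\pi_2$ with $\pi_i\langle x_1,x_2\rangle=x_i$.

Choose a sequence $m_0,m_1,\dots$ of unary terms of $\V$, constant terms included, in which every finite sequence of unary terms occurs infinitely often as a block of consecutive entries. This choice has two consequences.
\begin{enumerate}
\item[(M1)] Each constant of $A$ is one of the~$m_n$. Each basic operation of arity $k\ge1$ has the form $m_n(\langle x_1,\langle x_2,\dots,x_k\rangle\cdots\rangle)$ for some $n$; for $k=1$ this means $m_n(x_1)$.
\item[(M2)] For all $n\ne n'$ there is $k\ge0$ such that $m_{n+k}$ and $m_{n'+k}$ are the constants $0$ and $1$, respectively.
\end{enumerate}

Let $A'$ be the algebra on the set $\omega\times A$ with the operations
\begin{align*}
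e(n,x)&=(0,x), & u(n,x)&=(n+1,x),\\
v(n,x)&=(0,m_n(x)), & (n,x)*(n',x')&=(0,\langle x,x'\rangle).
\end{align*}
Let $\W$ be the variety generated by~$A'$. It satisfies the identities
\begin{equation}\label{eq:W}
ee=e,\qquad eu=e,\qquad ev=v,\qquad y*z=e(y*z)=e(y)*e(z).
\end{equation}

\begin{lem}\label{lem:core}
For every $D\in\W$, the set $X=e(D)$ is a member of $\V$ whose operations are given by restrictions of term operations of~$D$. On $X$ we have $x*x'=\langle x,x'\rangle$ and $vu^n(x)=m_n(x)$ for all~$n$.
\end{lem}

\begin{proof}
By~\eqref{eq:W}, the set $X$ is closed under $*$ and under all the maps~$vu^n$. Fix an expression as in (M1) for each basic operation of~$\V$. Define that operation on $X$ by reading the pairing as $*$ and $m_n$ as~$vu^n$.

For $D=A'$ this produces the algebra $\{0\}\times A\cong A$. Any identity which holds on this subset becomes an identity of $A'$ when each variable $y$ is replaced by~$e(y)$. Hence it holds on $X$ for every $D\in\W$. This applies to the identities saying that the terms chosen for the constants are constant, to all the identities of $\V$, and to the equalities in the statement.
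\end{proof}

\begin{thm}\label{thm:finite}
The variety $\W$, which has one binary and three unary operations, is residually small: its subdirectly irreducible members have cardinality at most $\cont$. The countable algebra $A'\in\W$ does not embed into a compact algebra.
\end{thm}

\begin{proof}
Let $D\in\W$ and $X=e(D)$. For the first assertion, it suffices to separate any two distinct elements $y,y'\in D$ by a congruence with at most $\cont$ classes. For $z\in D$, put
\[
\tau(z)=(e(z),\,v(z),\,vu(z),\,vu^2(z),\,\dots)\in X^\omega.
\]

Suppose first that $\tau(y)\ne\tau(y')$. By Lemma~\ref{lem:core} and Theorem~\ref{thm:main}(i), the algebra $X\in\V$ has a congruence $\theta$ with at most $\cont$ classes which separates some entry of $\tau(y)$ from the corresponding entry of~$\tau(y')$. Write $z\sim z'$ if $\tau(z)$ and $\tau(z')$ are congruent modulo $\theta$ in every entry. This equivalence relation has at most $(\cont)^{\aleph_0}=\cont$ classes and separates $y$ from~$y'$. Its restriction to $X$ is $\theta$, because $\tau(x)=(x,m_0(x),m_1(x),\dots)$ for $x\in X$. The operations $e$, $v$ and $*$ take values in $X$, and by~\eqref{eq:W} they send $\sim$-equivalent arguments to $\theta$-equivalent values. Moreover, $\tau(u(z))$ is obtained from $\tau(z)$ by deleting the second entry. So $\sim$ is a congruence of~$D$.

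Suppose now that $\tau(y)=\tau(y')$, and put $D_0=\bigcup_{n\ge0}u^n(X)$. We claim that $X$ has only one element if both $y$ and $y'$ lie in~$D_0$. Indeed, let $y=u^n(x)$ and $y'=u^{n'}(x')$ with $x,x'\in X$. Then $x=e(y)=e(y')=x'$, and hence $n\ne n'$. For every $k$ we have
\[
m_{n+k}(x)=vu^k(y)=vu^k(y')=m_{n'+k}(x).
\]
By~(M2), this gives $0=1$ in $X$, which proves the claim.

After exchanging $y$ and $y'$ if necessary, we may thus assume that $y\notin D_0$ or that $X$ has one element. Write $z\approx z'$ if
\[
\{k\ge0\mid u^k(z)=y\}=\{k\ge0\mid u^k(z')=y\}.
\]
This equivalence relation has at most $\cont$ classes, is compatible with $u$, and separates $y$ from~$y'$. Under either assumption, $X$ is contained in a single class. The other three operations take values in $X$, so $\approx$ is a congruence.

Finally, suppose that $A'$ embeds into a compact algebra. The closure $K$ of its image belongs to~$\W$. The set $e(K)$ is compact and Hausdorff, and the operations defined on it in Lemma~\ref{lem:core} are continuous. So $e(K)$ is a compact member of~$\V$. It contains the infinite set $\{0\}\times A$, which contradicts Theorem~\ref{thm:main}(iv).
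\end{proof}

\end{document}
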